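\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cH}{\mathcal H}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\td}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the central limit theorem for T-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

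\begin{document}

\begin{abstract}
We give an elementary proof of Laslier's quenched invariance principle for the random walk on the T-graphs associated with lozenge tilings. The walk is a martingale, so the only issue is the equidistribution of the direction of the segment on which it stands. We show that each Fourier mode of this direction is produced by applying the generator to an explicit bounded function. This gives both the convergence and the isotropy of the limit, with no ergodic theory and no input from the dimer model. The proof covers periodic and aperiodic graphs together, applies to every non-degenerate value of the parameter $\lambda$, and gives the covariance in closed form.
\end{abstract}

\maketitle

\section{Introduction}

T-graphs were introduced by Kenyon and Sheffield \cite{KS04} to relate dimers to spanning trees. In \cite{Ken08}, Kenyon used a family $T_{\lambda\Delta}$ of them, indexed by a triangle $\Delta$ and a unit complex number $\lambda$, to study lozenge tilings. Each of these graphs carries a non-reversible random walk which is a martingale. Laslier \cite{Las13} proved that for almost every $\lambda$ this walk converges to a Brownian motion with covariance proportional to the identity. This is one of the inputs of the convergence of height fluctuations in \cite{BLR20, BLR16}.

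The proof in \cite{Las13} adapts Lawler's method for balanced environments \cite{Law82}. It builds an invariant measure for the environment by periodic approximation and a discrete maximum principle, proves ellipticity and irreducibility, and applies Birkhoff's theorem. The covariance is then identified by a separate argument, based on the asymptotics of the inverse Kasteleyn matrix. The result was later extended to all $\lambda$ in \cite[Section 4.2]{Las21}. A shortcut for the first step is offered by the work of Chelkak, Laslier and Russkikh \cite{CLR23}, who found an explicit invariant measure on the T-graphs of any t-embedding (see also \cite{BLR26}). Along that route one still has to construct a stationary process with unbounded jump rates and prove its ergodicity, and Birkhoff's theorem only reaches almost every $\lambda$.

Here we replace all of these steps by one algebraic identity. Let $\mu$ be the square of the unit direction of the segment containing the walker, and let $\ell$ be the length of that segment. We find bounded functions $G_q$ whose images under the generator are exactly $\ell\mu^q$. The time averages of $\ell\mu^q$ then vanish in the limit, and Weyl's equidistribution argument gives the bracket of the walk. The functions $G_q$ are Laurent polynomials in a coordinate $\xi\in\bbS^1$ attached to the vertices. The only substantial result we quote is the invariance principle for martingales.

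Solving a Poisson equation in order to average along a Markov process is of course classical. The coordinate $\xi$ is not new either. It is the map which folds a triangle tiling so that all vertices land on one circle \cite{BDFI18}, and the link between folding maps and T-graphs is explained in \cite{CLR23}. We reprove the few lines we need. To our knowledge the identity \eqref{eq:key}, and the proof built on it, are new.

The explicit covariance also shows that one clause of the statement in \cite{Las13} needs a restriction. Independence of $\lambda$ is stated there for all triangles, but it is proved only when the angles are not all rational multiples of $\pi$. We recover it in that case and show that it is false in every other case.

Section \ref{sec:construction} defines the graphs and the walk and states the theorem. The theorem is proved in Section \ref{sec:clt}. Section \ref{sec:covariance}, which the proof does not use, evaluates the covariance.

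\section{T-graph construction}\label{sec:construction}

\subsection{Triangular lattice}

\begin{notation}
Let $\Delta\subset\bbC$ be a triangle whose sides, in counterclockwise order, are the vectors $a_1\alpha_1,a_2\alpha_2,a_3\alpha_3$, with $a_j>0$ and $|\alpha_j|=1$. (In \cite{Las13} these are $a\alpha,b\beta,c\gamma$ and the area is one; the area plays no role here.) We draw the dual $\cH^*$ of the hexagonal lattice as the edge-to-edge tiling of the plane by translates of $\Delta$, called white, and of $-\Delta$, called black. An edge parallel to $\alpha_j$ has \emph{type} $j$ and is oriented along $\alpha_j$, so the boundary of every face is an oriented cycle.

We let $w(m,n)=\Delta+ma_1\alpha_1-na_3\alpha_3$ and we let $b(m,n)$ be its neighbour across the edge of type $1$. Its neighbours across the edges of types $2$ and $3$ are then $b(m,n+1)$ and $b(m-1,n+1)$.
\end{notation}

\begin{notation}
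The \emph{$j$-th vertex} of a face is the one opposite to its side of type $j$. For a vertex $x$ of $\cH^*$, we write $b_j(x)$ and $w_j(x)$ for the black and the white face whose $j$-th vertex is $x$. The letters $i,j,k$ used together stand for a permutation of $1,2,3$. Note that $b_i(x)$ and $w_j(x)$ share an edge, which has type $k$ and contains $x$.
\end{notation}

\subsection{Construction}

Fix $\lambda\in\bbS^1$ and give each face a phase by setting
\[
 u(w(m,n))=\lambda\Bigl(\frac{\alpha_2}{\alpha_3}\Bigr)^m\Bigl(\frac{\alpha_2}{\alpha_1}\Bigr)^n,
 \qquad u(b(m,n))=\alpha_1\,u(w(m,n)).
\]
These are the functions $\lambda f$ and $\lambda g$ of \cite{Las13}. They satisfy
\begin{equation}\label{eq:phase}
 u(b)=\alpha_j\,u(w)\qquad\text{whenever $b$ and $w$ share an edge of type $j$.}
\end{equation}
If that edge goes from $x$ to $y=x+a_j\alpha_j$, we set
\begin{equation}\label{eq:psi}
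 \psi(y)-\psi(x)=a_j\Re(u(w))\,u(b).
\end{equation}
By \eqref{eq:phase}, the right hand side equals both $\Re(u(w))\,u(w)\,(y-x)$ and $u(b)\Re\bigl(\overline{u(b)}(y-x)\bigr)$. The increments therefore sum to zero around white and black faces, and \eqref{eq:psi} defines $\psi$ up to an irrelevant additive constant. The second expression shows that, up to translation, $\psi$ acts on a black face $b$ as the orthogonal projection on $u(b)\bbR$. Thus $\psi(b)$ is a segment.

\begin{definition}
The T-graph $T_{\lambda\Delta}$ is the union of the segments $\psi(b)$, and its vertices are the points $\psi(x)$. It is \emph{non-degenerate} if $\Re u(w)\neq0$ for all white faces $w$.
\end{definition}

This excludes only countably many $\lambda$. We assume from now on that $T_{\lambda\Delta}$ is non-degenerate, so the three vertices of a black face have distinct images.

\subsection{Geometric properties}

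\begin{lemma}\label{lem:middle}
Every vertex $x$ belongs to exactly one black face $b$ such that $\psi(x)$ is interior to $\psi(b)$. We call this face $b_x$.
\end{lemma}

\begin{proof}
Write $b_i=b_i(x)$, $w_j=w_j(x)$ and $r_j=\Re u(w_j)\ne0$. By \eqref{eq:phase} we have $\alpha_ku(w_j)=u(b_i)=\alpha_ju(w_k)$, so $u(w_j)/\alpha_j$ does not depend on $j$. Since $\sum a_j\alpha_j=0$ this gives $\sum a_jr_j=0$, hence exactly two of the $r_j$ have the same sign. One side of $b_i$ enters $x$ and one leaves it, and the increments of $\psi$ along these two sides are $a_kr_ju(b_i)$ and $a_jr_ku(b_i)$, in some order. So $\psi(x)$ is interior to $\psi(b_i)$ if and only if $r_jr_k>0$.
\end{proof}

\begin{notation}
Let $R$ be the circumradius of $\Delta$. There are distinct $z_1,z_2,z_3\in\bbS^1$ such that the $j$-th vertex of any black face with circumcentre $c$ is $c+Rz_j$. We write $\mu(b)=u(b)^2$. For $u\in\bbS^1$ and $\mu=u^2$ we let
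\[
 h_j=R\Re(\bar uz_j),\qquad \ell(\mu)=\max_jh_j-\min_jh_j .
\]
Thus $\ell(\mu)$ is the width of $\Delta$ in the direction $\pm u$, and $\ell:\bbS^1\to(0,2R]$ is continuous.
\end{notation}

If $b$ is a black face with vertices $x_1,x_2,x_3$ and phase $u$, then $\psi(x_j)=\mathrm{const}+uh_j$. In particular $\psi(b)$ has length $\ell(\mu(b))$. Using $\bar z_j=1/z_j$ we get
\begin{equation}\label{eq:h}
 uh_j=\frac R2\Bigl(z_j+\frac{\mu}{z_j}\Bigr),\qquad
 h_j-h_i=\frac{R}{2u}\,(z_j-z_i)\Bigl(1-\frac{\mu}{z_iz_j}\Bigr).
\end{equation}

\begin{lemma}\label{lem:xi}
The number $\xi(x)=\mu(b_i(x))/z_i\in\bbS^1$ does not depend on $i$. Moreover $\psi(x)-x/2$ is bounded.
\end{lemma}

\begin{proof}
As $\alpha_k$ is parallel to $z_i-z_j$, we have $\alpha_k^2=(z_i-z_j)/(\bar z_i-\bar z_j)=-z_iz_j$. By \eqref{eq:phase}, $\mu(b_i(x))/z_i=-z_j\,u(w_j(x))^2$, and the right hand side is unchanged when $i$ and $k$ are exchanged. This proves the first claim. By \eqref{eq:h}, the function $\psi(x)-x/2-R\xi(x)/2$ takes the same value at the three vertices of each black face, so it is constant.
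\end{proof}

\begin{notation}
Let $N$ be the least positive integer such that $z_1^N=z_2^N=z_3^N$, with $N=\infty$ if there is none. Since the $z_j$ are distinct, $N\ge3$. Since $z_i/z_j=(\alpha_j/\alpha_i)^2$, we have $N<\infty$ exactly when all angles of $\Delta$ are rational multiples of $\pi$, and all the $\mu(b)$ belong to the set
\[
 \Omega=\bbS^1\quad\text{if }N=\infty,\qquad
 \Omega=\{\mu:\mu^N=(\lambda\alpha_1)^{2N}\}\quad\text{if }N<\infty .
\]
We let $\nu$ be the uniform probability measure on $\Omega$ and write $\nu(\varphi)=\int\varphi\,\td\nu$.
\end{notation}

\subsection{The random walk and the main theorem}

\begin{definition}
Let $Y$ be the continuous time Markov chain on the vertices of $\cH^*$ which jumps from $x$ to each of the two other vertices $y$ of $b_x$ at rate $1/|\psi(y)-\psi(x)|$. The random walk on $T_{\lambda\Delta}$ is $X_t=\psi(Y_t)$.
\end{definition}

\begin{remark}
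This is the walk of \cite{Las13}: from $v$, it jumps at rates $1/|v^\pm-v|$ to the endpoints $v^\pm$ of the segment having $v$ in its interior. That wording presupposes that segments do not cross. Since we work with $Y$, our proof does not use this fact.
\end{remark}

\begin{theorem}[Quenched central limit theorem]\label{thm:main}
Let $T_{\lambda\Delta}$ be any non-degenerate T-graph and let $X$ start from any vertex $v$. Then $(X_{nt}/\sqrt n)_{t\ge0}$ converges in law, in the Skorokhod topology, to a planar Brownian motion with covariance $\sigma^2\Id$, where
\[
 \sigma^2=\frac1{2\,\nu(1/\ell)}.
\]
In particular $\sigma^2$ does not depend on $v$. Unless all angles of $\Delta$ are rational multiples of $\pi$, it does not depend on $\lambda$ either.
\end{theorem}

The exception in the last sentence cannot be removed, see Proposition \ref{prop:rational}.

\section{Central limit theorem}\label{sec:clt}

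\subsection{The generator}

Let $L$ be the generator of $Y$. Fix a vertex $x$, let $x_1,x_2,x_3$ be the vertices of $b_x$, and let $u=u(b_x)$ and $\mu=u^2$. If $x=x_j$ and $h_i<h_j<h_k$, then
\[
 LF(x)=\frac{F(x_k)-F(x_j)}{h_k-h_j}-\frac{F(x_j)-F(x_i)}{h_j-h_i}.
\]
This is $h_k-h_i=\ell(\mu)$ times a second divided difference, that is
\begin{equation}\label{eq:L}
 LF(x)=\ell(\mu)\sum_{j=1}^3\frac{F(x_j)}{(h_j-h_i)(h_j-h_k)} .
\end{equation}
The sum is symmetric, so we will never need to know which of the three vertices is $x$.

If $F(x_j)$ is a polynomial of degree at most two in $h_j$, the sum in \eqref{eq:L} is the coefficient of $h_j^2$. Viewing $\psi$ and $u$ as column vectors in $\bbR^2$, we get for any fixed $v$
\begin{equation}\label{eq:moments}
 L\psi=0,\qquad L\bigl[(\psi-v)(\psi-v)^{\mathsf T}\bigr](x)=\ell(\mu)Q(\mu),
\end{equation}
where
\[
 Q(\mu)=uu^{\mathsf T}=\frac12\begin{pmatrix}1+\Re\mu&\Im\mu\\ \Im\mu&1-\Re\mu\end{pmatrix}.
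\]

The rates may be unbounded, so let us check that $Y$ does not explode. Let $\tau_K$ be the first time at which $|X_t-X_0|\ge K$. By Lemma \ref{lem:xi}, only finitely many vertices can be visited before $\tau_K$, so Dynkin's formula applies up to that time. Taking the trace in \eqref{eq:moments} gives $K^2\,\bbP(\tau_K\le t)\le2Rt$. Hence $\tau_K\to\infty$ almost surely, $Y$ is defined for all times, and for every function $F$,
\begin{equation}\label{eq:dynkin}
 F(Y_t)-F(Y_0)-\int_0^tLF(Y_s)\,\td s\quad\text{is a local martingale.}
\end{equation}

\subsection{Core of the proof}

Everything rests on the following lemma, which is proved in Section \ref{sec:correctors}. When $N=\infty$, the condition $q\le N-2$ is void.

\begin{lemma}\label{lem:corrector}
For every integer $1\le q\le N-2$ there is a bounded function $G_q$ on the vertices of $\cH^*$ such that $LG_q(x)=\ell(\mu)\mu^q$ for all $x$, where $\mu=\mu(b_x)$.
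\end{lemma}

\begin{notation}
We write $\mu_s=\mu(b_{Y_s})$ and, for a continuous function $\varphi$ on $\Omega$,
\[
 I_t(\varphi)=\frac1t\int_0^t\ell(\mu_s)\,\varphi(\mu_s)\,\td s .
\]
\end{notation}

\begin{proposition}\label{prop:average}
For every continuous $\varphi:\Omega\to\bbC$, $I_t(\varphi)\to\nu(\varphi)/\nu(1/\ell)$ in $L^2$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Let $1\le q\le N-2$. By \eqref{eq:dynkin}, $M_t=G_q(Y_t)-G_q(Y_0)-tI_t(\mu^q)$ is a local martingale. Its increments over time intervals of length at most one are bounded by a constant $C$. It is therefore a martingale, and $\E|M_t|^2\le C^2(t+1)$ by orthogonality of increments. As $G_q$ is bounded, $I_t(\mu^q)\to0$ in $L^2$, and the same holds for the conjugate $\mu^{-q}$. Since $\nu(\mu^{\pm q})=0$, the convergence
\begin{equation}\label{eq:weyl}
 I_t(\varphi)-\nu(\varphi)\,I_t(1)\longrightarrow0\quad\text{in }L^2
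\end{equation}
holds for $\varphi=\mu^{\pm q}$. It holds trivially for $\varphi=1$.

These monomials span a dense subspace of $C(\Omega)$. For $N=\infty$ this is Weierstrass's theorem. For $N<\infty$ they include the $N$ consecutive powers $\mu^{-1},1,\dots,\mu^{N-2}$ because $N\ge3$, and $\Omega$ has $N$ points. Since $|I_t(\varphi)|\le2R\|\varphi\|_\infty$, \eqref{eq:weyl} extends to every continuous $\varphi$. Now take $\varphi=1/\ell$, for which $I_t(\varphi)=1$. We obtain $I_t(1)\to1/\nu(1/\ell)$, and \eqref{eq:weyl} becomes the statement.
\end{proof}

We use the invariance principle for martingales in the following form, a special case of \cite[Chapter 7, Theorem 1.4]{EK86}.

\begin{theorem}\label{thm:EK}
Let $M^n$ be c\`adl\`ag local martingales in $\bbR^2$, started from $0$, whose jumps are bounded by constants $\epsilon_n\to0$. Let $A^n$ be continuous adapted processes of symmetric matrices, started from $0$, with non-negative definite increments and such that $M^n(M^n)^{\mathsf T}-A^n$ is a local martingale. If there is a constant matrix $\Sigma$ such that $A^n_t\to t\Sigma$ in probability for every $t$, then $M^n$ converges in law to a Brownian motion with covariance $\Sigma$.
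\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M^n_t=(X_{nt}-v)/\sqrt n$. Its jumps are at most $2R/\sqrt n$. By \eqref{eq:moments} and \eqref{eq:dynkin}, both $M^n$ and $M^n(M^n)^{\mathsf T}-A^n$ are local martingales, where
\[
 A^n_t=\frac1n\int_0^{nt}\ell(\mu_s)Q(\mu_s)\,\td s=t\,I_{nt}(Q).
\]
Since $\nu(\mu)=0$ we have $\nu(Q)=\frac12\Id$, so Proposition \ref{prop:average} gives $A^n_t\to t\sigma^2\Id$. Theorem \ref{thm:EK} gives the convergence. When $N=\infty$, neither $\nu$ nor $\ell$ depends on $\lambda$, so $\sigma^2$ does not either.
\end{proof}

\subsection{Construction of the correctors}\label{sec:correctors}

We look for $G_q$ as a function of $\xi$. As a function of $\mu$, the sum in \eqref{eq:L} has poles at the points $z_iz_j$, where two of the $h_j$ collide. At such a point the two colliding vertices have $\xi=z_i$ and $\xi=z_j$, so the poles disappear if $F$ vanishes for $\xi=z_1,z_2,z_3$. This dictates the choice below.

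\begin{proof}[Proof of Lemma \ref{lem:corrector}]
Let $p(z)=(z-z_1)(z-z_2)(z-z_3)$ and $\rho=z_1z_2z_3$. For $q\in\bbZ$ define a bounded function $F_q$ and a number $d_q$ by
\[
 F_q(x)=\frac{R^2}{4\rho}\,\xi(x)^{q-2}\,p(\xi(x)),\qquad
 d_q=\sum_{j=1}^3\frac{z_j^{-q}}{p'(z_j)} .
\]
Fix $x$ and keep the notation of \eqref{eq:L}. By Lemma \ref{lem:xi} we have $\xi(x_j)=\mu/z_j$. Together with \eqref{eq:h}, this gives
\begin{align*}
 F_q(x_j)&=\frac{R^2}{4\rho}\,\mu^{q-2}z_j^{-q-1}\,(\mu-z_j^2)\,(\mu-z_iz_j)(\mu-z_jz_k),\\
 (h_j-h_i)(h_j-h_k)&=\frac{R^2}{4\rho}\,\mu^{-1}z_j^{-1}\,p'(z_j)\,(\mu-z_iz_j)(\mu-z_jz_k).
\end{align*}
The ratio of these two quantities is $\mu^{q-1}z_j^{-q}(\mu-z_j^2)/p'(z_j)$. Summing over $j$ in \eqref{eq:L}, we obtain
\begin{equation}\label{eq:key}
 LF_q(x)=\ell(\mu)\,\bigl(d_q\,\mu^q-d_{q-2}\,\mu^{q-1}\bigr).
\end{equation}

It remains to solve this triangular system. By Lagrange's formula, $d_q$ is the coefficient of $z^2$ in the polynomial of degree at most two which agrees with $z^{-q}$ at $z_1,z_2,z_3$. In particular $d_{-1}=0$. Suppose that $d_q=0$ for some $q\ge1$. Then there are $A,B\in\bbC$ such that $z_j^{-q}=Az_j+B$ for all $j$. Taking squared moduli shows that $\Re(A\bar Bz_j)$ does not depend on $j$. The $z_j$ are not collinear, so $A\bar B=0$. Hence $z_j^q$ or $z_j^{q+1}$ does not depend on $j$, which forces $q\ge N-1$.

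Thus $d_q\neq0$ for $1\le q\le N-2$, and we can set
\[
 G_1=\frac{F_1}{d_1},\qquad G_q=\frac{F_q+d_{q-2}\,G_{q-1}}{d_q}\quad(2\le q\le N-2).
\]
By \eqref{eq:key} and induction, $LG_q=\ell(\mu)\mu^q$.
\end{proof}

\begin{remark}
Each $G_q$ is a Laurent polynomial in $\xi$ whose coefficients depend only on $\Delta$. The convergence in Proposition \ref{prop:average} is therefore uniform in the starting point, and also in $\lambda$ when $N=\infty$. So the convergence of $(X_{nt}-X_0)/\sqrt n$ persists if the starting point depends on $n$, as is needed for the Dirichlet problem in \cite{Las13}.
\end{remark}

\section{Value of the covariance}\label{sec:covariance}

Let $\theta_j$ be the angle of $\Delta$ opposite to the side of length $a_j$, and let $P=a_1+a_2+a_3$. The $j$-th vertex of $\Delta$ projects on $u\bbR$ between the two others exactly when the line through it orthogonal to $u$ crosses the opposite side. The angle $\theta$ between that line and that side then ranges over $(\theta_i,\pi-\theta_k)$, and
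\begin{equation}\label{eq:width}
 \ell(u^2)=a_j\sin\theta .
\end{equation}
Up to three points, the three ranges so obtained partition the set of directions modulo $\pi$.

\begin{proposition}
If the angles of $\Delta$ are not all rational multiples of $\pi$, then
\[
 \frac1{\sigma^2}=\frac2\pi\sum_{j=1}^3\frac1{a_j}\log\frac{P}{P-2a_j}.
\]
\end{proposition}

\begin{proof}
Under $\nu$ the direction of $u$ is uniform modulo $\pi$, so by \eqref{eq:width}
\[
 \nu(1/\ell)=\frac1\pi\sum_j\int_{\theta_i}^{\pi-\theta_k}\frac{\td\theta}{a_j\sin\theta}
 =\frac1\pi\sum_j\frac1{a_j}\log\Bigl(\cot\frac{\theta_i}2\cot\frac{\theta_k}2\Bigr).
\]
The half-angle formulas give $\cot\frac{\theta_i}2\cot\frac{\theta_k}2=P/(P-2a_j)$.
\end{proof}

\begin{proposition}\label{prop:rational}
If all angles of $\Delta$ are rational multiples of $\pi$, then $\lambda\mapsto\sigma^2$ takes each value only finitely many times. In particular it is not almost everywhere constant.
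\end{proposition}

\begin{proof}
We have $\sigma^{-2}=\frac2N\sum_{\omega^N=1}1/\ell(\omega\lambda^2\alpha_1^2)$. By \eqref{eq:width}, the circle can be cut into finitely many arcs on which every term is a strictly convex function of $\arg\lambda$. On each arc the sum takes any given value at most twice.
\end{proof}

\begin{remark}
The simplest example can be checked without Theorem \ref{thm:main}. Let $\Delta$ be equilateral with side $a$, and let $\arg\lambda=\phi\in(-\pi/6,\pi/6)$. All segments of $T_{\lambda\Delta}$ then have length $a\cos\phi$, so \eqref{eq:moments} gives $\E|X_t-X_0|^2=ta\cos\phi$. This agrees with the value $\sigma^2=\frac a2\cos\phi$ given by the theorem.
\end{remark}

\end{document}
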